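# Faithful representations of interval exchange and episturmian morphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sturmian morphisms have a faithful representation by integer $(3\times3)$-matrices whose image is described by three invariant convex cones. We extend the representation to every alphabet size $d$, both for the morphisms preserving codings of a $d$-interval exchange and for episturmian morphisms. In both cases the matrices have order $d+1$, and in the episturmian case no smaller invertible matrices suffice. For symmetric interval exchanges, three convex cones describe the image if and only if $d\le 3$. For episturmian morphisms with $d\ge3$, no family of convex cones describes the image, but one simplicial cone and one fractal cone do.

*Keywords:* interval exchange, episturmian morphism, faithful representation, Rauzy gasket. *MSC:* 68R15.

## 1. Introduction

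A faithful matrix representation turns questions about morphisms into linear algebra, and it is most useful when its image is known. Lepšová, Pelantová and Starosta [14] found such a representation for Sturmian morphisms by letting them act on the parameters of a two-interval exchange. Their main theorem identifies the image of the special Sturmian monoid with the set of matrices in $SL_3(\mathbb Z)$ that respect three convex cones. They asked for faithful representations of the morphisms attached to Arnoux–Rauzy sequences [3] and to symmetric exchanges of more intervals.

For three intervals, Ambrož, Masáková and Pelantová [1] gave necessary conditions on the incidence matrices. The monoid is not finitely generated [2], so the method of [14], which starts from generators, is not available. Hejda [10] determined the incidence matrices of a proper submonoid and noted that the whole monoid had not been described. Morphisms fixing a three-interval exchange sequence are related to first return maps in [15]. One has to fix the permutation of the intervals: on three or more letters, only renamings of letters preserve the codings of all regular exchanges at once [8].

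In this article we answer the question of [14] for both families and determine how far the theorem on convex cones extends. In Section 4 we prove, for any number $d$ of intervals and any irreducible permutation, that every morphism preserving the codings acts linearly on their parameters. This gives a faithful representation of order $d+1$ (Theorem 5). In Section 5 we describe its image for the symmetric exchange of three intervals by three convex cones (Theorem 10). Section 6 treats episturmian morphisms. We represent them by matrices of order $d+1$, characterize the image by two cones (Theorem 15), and show that the order is optimal (Theorem 16). In Section 7 we show that neither convex cones nor polynomial inequalities describe the image for symmetric exchanges of $d\ge4$ intervals, or for episturmian morphisms on $d\geq 3$ letters (Theorem 17).

## 2. Preliminaries

The alphabet is $\mathcal A=\{1,\dots,d\}$ with $d\ge2$. The standard basis of $\mathbb R^d$ is $e_1,\dots,e_d$, and $|x|$ is the sum of the coordinates of $x$. Inequalities between vectors are meant coordinatewise. The *Parikh vector* $\Psi(w)$ counts the letters of a word $w$. The *incidence matrix* $M_\varphi$ of a morphism $\varphi:\mathcal A^*\to\mathcal A^*$ has columns $\Psi(\varphi(a))$.

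A *cone* is a set closed under multiplication by non-negative scalars. It need not be convex. A matrix $R$ *preserves* $C$ if $RC\subset C$.

The shift on $\mathcal A^{\mathbb Z}$ is denoted by $S$, and $[a]=\{y:y_0=a\}$. The *future* of $y$ is $(y_n)_{n\ge0}$ and its *past* is $(y_n)_{n<0}$. We use two known results.

**Proposition 1.**

1. ([7, Theorem 3.1]) If $\det M_\varphi\ne0$, then an aperiodic $y\in\mathcal A^{\mathbb Z}$ has at most one representation $y=S^i\varphi(x)$ with $x\in\mathcal A^{\mathbb Z}$ and $0\le i<|\varphi(x_0)|$.
2. ([9]) A continuous real function on a minimal subshift whose sums along orbit segments are bounded equals $h\circ S-h$ for a continuous $h$.

## 3. Interval exchange sequences

Fix an irreducible permutation $\pi$ of $\mathcal A$. It is *symmetric* if $\pi(a)=d+1-a$. For a positive vector $\lambda\in\mathbb R^d$ put $\beta_a=\lambda_1+\dots+\lambda_a$ and $I_a=[\beta_{a-1},\beta_a)$. The interval exchange $T_\lambda$ translates $I_a$ by
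$$(\Omega\lambda)_a=\sum_{\pi(b)<\pi(a)}\lambda_b-\sum_{b<a}\lambda_b .$$
The *lower coding* of a point $\rho$ lists the indices of the intervals visited by its orbit. The *upper coding* is defined in the same way with the intervals $(\beta_{a-1},\beta_a]$. In both cases $(\lambda,\rho)$ is a *vector of parameters* of the coding.

The vector $\lambda$ is *regular* if $T_\lambda^n(\beta_a)\neq\beta_b$ for all $n\ge1$ and $1\le a,b<d$. The following facts are classical [13]. Vectors with rationally independent coordinates are regular, and regular exchanges are minimal. A coding has $(d-1)n+1$ factors of length $n$ for every $n$ if and only if $\lambda$ is regular. A one-sided coding with regular $\lambda$ will be called a *$\pi$-sequence*.

For regular $\lambda$, the two-sided lower and upper codings form an infinite minimal subshift $X_\lambda$. The map $\theta_\lambda:X_\lambda\to[0,|\lambda|]$ sending a coding to the coded point is continuous and onto, and
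$$\theta_\lambda(Sy)=\theta_\lambda(y)+(\Omega\lambda)_{y_0}.$$
Every point has at most two preimages, and only countably many points have two.

**Lemma 2.** *Let $\lambda$ be regular and $y,y'\in X_\lambda$. Then $\theta_\lambda(y)=\theta_\lambda(y')$ if and only if $y$ and $y'$ have the same future or the same past.*

*Proof.* The points with a given future, or a given past, form an interval. By minimality it is a single point.

Conversely, the two codings of a point have different futures only if its forward orbit meets some $\beta_b$ with $1\le b<d$. They have different pasts only if its backward orbit meets some $T_\lambda(\beta_a)$. Regularity excludes that both happen. ∎

The next lemma is known in greater generality (see [5]). We give a short proof.

**Lemma 3.** *Let $\lambda$ be regular, $G$ an abelian group and $g\in G^d$. If a locally constant $h:X_\lambda\to G$ satisfies $h(Sy)-h(y)=g_{y_0}$ for all $y$, then $g=0$.*

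*Proof.* If $y$ and $y'$ have the same future, then $h(y)-h(y')=h(S^ny)-h(S^ny')$, and this vanishes for large $n$. The same argument applies to the past. By Lemma 2, $h$ factors through $\theta_\lambda$ and defines a locally constant function on an interval. Hence $h$ is constant. ∎

## 4. A representation of the monoid of interval exchange morphisms

Let $\mathcal I_\pi$ be the monoid of morphisms that map every $\pi$-sequence to a $\pi$-sequence.

**Lemma 4.** *Let $\varphi\in\mathcal I_\pi$ map a coding with regular vector $\lambda$ to a coding with regular vector $\lambda'$. Then $\det M_\varphi=\pm1$, the map $\varphi$ is injective on $X_\lambda$, and the sets*
$$S^i\varphi(X_\lambda\cap[a]),\qquad a\in\mathcal A,\quad 0\le i<|\varphi(a)|, \tag{1}$$
*form a partition of $X_{\lambda'}$ into clopen sets.*

*Proof.* Suppose that $gM_\varphi=0$ for an integer row vector $g$. Every factor $w$ of $X_{\lambda'}$ occurs in an image under $\varphi$, so $g\Psi(w)$ is bounded. By Proposition 1(2), $g_{y_0}=h(Sy)-h(y)$ with $h$ continuous. Modulo $1$ the function $h$ is invariant, hence constant. So $h$ is locally constant, and Lemma 3 gives $g=0$. Thus $\det M_\varphi\ne0$.

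The union of the compact sets (1) is invariant, so it equals $X_{\lambda'}$. Disjointness and injectivity follow from Proposition 1(1).

Finally, let $q$ be a prime and $gM_\varphi\equiv0\pmod q$. On the set (1) define $h=g\Psi(w_{a,i})\bmod q$, where $w_{a,i}$ is the prefix of $\varphi(a)$ of length $i$. Lemma 3 gives $g\equiv0\pmod q$. Hence no prime divides $\det M_\varphi$. ∎

**Theorem 5.** *Let $\varphi\in\mathcal I_\pi$ and $M=M_\varphi$. There is a unique matrix*
$$\mathcal R(\varphi)=\begin{pmatrix}M&0\\ \gamma&\varepsilon\end{pmatrix}\in GL_{d+1}(\mathbb Z),\qquad\varepsilon=\pm1,$$
*such that for every regular $\lambda$ the vector $M\lambda$ is regular and*
$$\theta_{M\lambda}(\varphi(y))=\gamma\lambda+\varepsilon\,\theta_\lambda(y)\qquad\text{for all }y\in X_\lambda. \tag{2}$$
*Moreover $M^\top\Omega M=\varepsilon\Omega$, and $\mathcal R$ is a faithful representation of $\mathcal I_\pi$.*

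For the symmetric exchange of three intervals, the conditions $M^\top\Omega M=\pm\Omega$ and $\det M=\pm1$ go back to [1].

*Proof.* In the first three steps, $\lambda$ is a fixed vector with rationally independent coordinates and $\lambda'$ is as in Lemma 4.

*i) We may take $\lambda'=M\lambda$.* Let $\mu$ be the invariant measure on $X_\lambda$ that projects to Lebesgue measure. The measure
$$\mu'=\sum_{a,i}(S^i\varphi)_*(\mu|_{[a]})$$
on $X_{\lambda'}$ is invariant and gives mass $(M\lambda)_b$ to $[b]$. By minimality it has no atoms and has full support. So the distribution function of its projection is a homeomorphism, and it conjugates $T_{\lambda'}$ to $T_{M\lambda}$ without changing the codings. We may therefore assume that $\lambda'=M\lambda$ and that $\mu'$ projects to Lebesgue measure.

*ii) The morphism acts by an isometry.* If two sequences have the same future or the same past, then so do their images. By Lemma 2,
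$$\theta_{\lambda'}\circ\varphi=f\circ\theta_\lambda$$
for a continuous function $f$ on $[0,|\lambda|]$.

Since $\varphi$ is injective, $f$ takes no value more than twice, and it takes only countably many values twice. A continuous function with these properties is strictly monotone. By Lemma 4, the restriction of $\mu'$ to $\varphi(X_\lambda)$ is $\varphi_*\mu$. Hence $f$ carries Lebesgue measure to Lebesgue measure on its image, and $f(x)=c+\varepsilon x$ with $\varepsilon=\pm1$.

*iii) A tiling.* The sets (1) project to the intervals
$$J_{a,i}=f(\overline{I_a})+\Psi(w_{a,i})^\top\Omega M\lambda . \tag{3}$$
These intervals tile $[0,|M\lambda|]$. Each $J_{a,i}$ lies in the closure of the interval of $T_{M\lambda}$ labelled by the letter that follows $w_{a,i}$ in $\varphi(a)$. One of them starts at $0$, so $c=\gamma\lambda$ for an integer row vector $\gamma$.

The identity $\varphi(Sy)=S^{|\varphi(y_0)|}\varphi(y)$ gives $\varepsilon\Omega\lambda=M^\top\Omega M\lambda$. By rational independence, $M^\top\Omega M=\varepsilon\Omega$.

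*iv) All length vectors.* The endpoints of the $J_{a,i}$ and of the intervals of $T_{M\lambda}$ are values of integer linear forms at $\lambda$. By rational independence, every coincidence between two of them is an identity of forms. Moreover, $J_{a,i}$ has length $\lambda_a$. Hence, with $f(x)=\gamma\lambda+\varepsilon x$, the tiling and the inclusions of step iii) persist for every positive $\lambda$.

Consequently, for $x$ interior to $I_a$, the orbit of $f(x)$ under $T_{M\lambda}$ spells $\varphi(a)$ and then arrives at $f(T_\lambda x)$. So $\varphi$ maps the coding of $x$ to the coding of $f(x)$ whenever the orbit of $x$ avoids the endpoints. One-sided limits extend this to all codings. If $\lambda$ is regular, the image is a $\pi$-sequence and has $(d-1)n+1$ factors of length $n$. Therefore $M\lambda$ is regular. This proves (2).

*v) Faithfulness.* Identity (2) determines $\gamma$ and $\varepsilon$, and it shows that $\mathcal R(\varphi\psi)=\mathcal R(\varphi)\mathcal R(\psi)$. Suppose $\mathcal R(\varphi)=\mathcal R(\psi)$. By (2), $\varphi(y)=\psi(y)$ for all but countably many $y\in X_\lambda$. Every letter occurs in $y$, and $|\varphi(a)|=|\psi(a)|$ for every $a$. Hence $\varphi=\psi$. ∎

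**Corollary 6.** *Let $\varphi\in\mathcal I_\pi$ and $a\in\mathcal A$. The exchange with length vector $M_\varphi e_a$, where zero lengths are allowed, permutes $\{0,1,\dots,|\varphi(a)|-1\}$ cyclically.*

*Proof.* Let $\lambda\to e_a$ in (3). The intervals $J_{a,i}$ become the unit intervals tiling $[0,|\varphi(a)|]$, and the exchange maps $J_{a,i}$ to $J_{a,i+1}$. ∎

From now on $\pi$ is symmetric. The *special monoid* $\mathcal M_d$ consists of the $\varphi\in\mathcal I_\pi$ with $\varepsilon=1$. Its elements map lower codings to lower codings.

**Remark 7.**

1. The morphism $E:a\mapsto d+1-a$ belongs to $\mathcal I_\pi$. Its matrix reverses $\lambda$ and sends $\rho$ to $|\lambda|-\rho$. Hence $\mathcal I_\pi=\mathcal M_d\cup E\mathcal M_d$.
2. For $d=2$, the monoid $\mathcal M_2$ is the special Sturmian monoid and $\mathcal R$ is the representation of [14].
3. In a step of Rauzy induction [18] in which the letter $a$ beats the letter $b$, the old lengths are obtained from the new ones by the matrix $I+e_ae_b^\top$. Regularity is preserved in both directions. So a closed path in the Rauzy diagram based at $\pi$ yields $\varphi\in\mathcal M_d$ with $\mathcal R(\varphi)=\operatorname{diag}(M,1)$, where $M$ is the product of these matrices along the path.

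## 5. A submonoid of $GL_4(\mathbb Z)$ defined by three convex cones

Consider the following convex cones of vectors $(\lambda,\rho)\in\mathbb R^{d+1}$:
$$\begin{aligned}
C_1&=\{\lambda\ge0,\ \ 0\le\rho\le|\lambda|\},\\
C_2&=\{\Omega\lambda\le0,\ \ |\lambda|-\beta_a\le\rho\le\beta_a\ \text{ for }1\le a<d\},\\
C_3&=\{\Omega\lambda=0,\ \ \rho\ge0,\ \ \rho\ge|\lambda|\}.
\end{aligned}$$
We put
$$\mathcal E_d=\{R\in GL_{d+1}(\mathbb Z):\ RC_1\subset C_1,\ \ R^{-1}C_2\subset C_2,\ \ RC_3=C_3\}.$$
For $d=2$ these are the cones of [14], and they force $\det R=1$ by the argument in Lemma 9 below. The main theorem of [14] thus reads $\mathcal R(\mathcal M_2)=\mathcal E_2$.

In this section $d=3$. We use the unimodular coordinates
$$\ell=(\ell_0,\ell_1)=(\lambda_1+\lambda_2,\ \lambda_2+\lambda_3),\qquad r=\rho,\qquad s=\rho-|\lambda|.$$
In these coordinates,
$$C_2=\{\ell_0\ge0\ge\ell_1,\ \ \ell_1\le r\le\ell_0,\ \ -\ell_0\le s\le-\ell_1\},\qquad C_3=\{\ell=0,\ r\ge0,\ s\ge0\}.$$
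Write $[z,\ell]=\det(z,\ell)$ and put $z_1=(1,0)$, $z_2=(1,1)$, $z_3=(0,1)$. Then $\ell=\sum_a\lambda_az_a$ and $(\Omega\lambda)_a=[z_a,\ell]$.

By [1], a positive $\lambda$ is regular if and only if $\ell_1/\ell_0\notin\mathbb Q$ and $|\lambda|\notin\mathbb Z\ell_0+\mathbb Z\ell_1$. In that case $T_\lambda$ is induced by an irrational rotation, so it is uniquely ergodic. A $\pi$-sequence therefore determines its vector of parameters up to a positive factor.

The next lemma is the cut-and-project description of the codings used in [1].

**Lemma 8.** *Let $\lambda>0$ and $0\le x<|\lambda|$. The set*
$$Z(\lambda,x)=\{z\in\mathbb Z^2:\ 0\le x+[z,\ell]<|\lambda|\}$$
*is the vertex set of the two-sided path through $0$ whose steps $z_a$ follow the lower coding of $x$.*

*Proof.* The path lies in $Z(\lambda,x)$. Along a line $|z|=n$, the value $x+[z,\ell]$ changes in increments of $\ell_0+\ell_1>|\lambda|$. So the line contains at most one point of the set. The path skips such a line only by a step $z_2$, from a vertex whose value $\tilde x$ lies in $I_2$. Two adjacent points of the skipped line then have the values $\tilde x+\ell_1\ge|\lambda|$ and $\tilde x-\ell_0<0$. So that line contains no point of the set. ∎

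Primes will denote the coordinates of the image under a matrix $R$. We call $R\in GL_4(\mathbb Z)$ *admissible* if it preserves $C_1$ and the following holds. There are a non-negative $N\in SL_2(\mathbb Z)$ and $P,Q\in\mathbb Z^2$ such that $\ell'=N\ell$ and the pair
$$\bigl(r+[P,\ell],\ s+[Q,\ell]\bigr)$$
equals $(r',s')$ (*type I*) or $(s',r')$ (*type II*).

An admissible matrix has the shape given in Theorem 5 with $\varepsilon=1$, and it satisfies $RC_3=C_3$. It maps regular vectors to regular vectors, because $|\lambda'|\in\pm|\lambda|+\mathbb Z\ell_0+\mathbb Z\ell_1$.

**Lemma 9.** *All matrices in $\mathcal E_3$ and in $\mathcal R(\mathcal M_3)$ are admissible.*

*Proof.* Let $R\in\mathcal E_3$. Since $RC_3=C_3$, the plane $\ell=0$ is invariant. On this plane $R$ is a unimodular map of a quadrant onto itself, so it fixes or swaps $r$ and $s$. Also $\ell'=N\ell$ with $N\in GL_2(\mathbb Z)$. The condition on $C_1$ gives $N\ge0$. The condition on $C_2$ says that $N^{-1}$ preserves the quadrant $\ell_0\ge0\ge\ell_1$, which forces $\det N=1$.

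Now let $R=\mathcal R(\varphi)$ with $\varphi\in\mathcal M_3$. By (2) and density, $R$ preserves $C_1$. The bilinear form of $\Omega$ is $\tilde\lambda^\top\Omega\lambda=[\tilde\ell,\ell]$, and its kernel is spanned by $\kappa=(1,-1,1)^\top$. Since $M^\top\Omega M=\Omega$, we obtain $\ell'=N\ell$ with $\det N=1$, and $M\kappa=\delta\kappa$ with $\delta=\pm1$. From $M\ge0$ we get $N\ge0$.

Every endpoint in (3) is a linear form in $\lambda$ whose value at $\kappa$ is $\gamma\kappa$ or $\gamma\kappa+1$. Two of these forms are $0$ and $|M\lambda|$, with values $0$ and $\delta$. Hence $(\delta,\gamma\kappa)$ equals $(1,0)$ or $(-1,-1)$. These two cases are the types I and II. ∎

**Theorem 10.** $\mathcal R(\mathcal M_3)=\mathcal E_3$.

*Proof.* We begin with some notation for an admissible $R$. Let $\lambda>0$, $x\in I_a$ and $(\lambda',x')=R(\lambda,x)$. Since $[Nz,\ell']=[z,\ell]$ and $R$ preserves $C_1$, we have $NZ(\lambda,x)\subset Z(\lambda',x')$. Let $B(\lambda,x)$ be the word spelled by the path $Z(\lambda',x')$ between $0$ and $Nz_a$. The lower coding of $x'$ is then
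$$B(\lambda,x)\,B(\lambda,T_\lambda x)\,B(\lambda,T_\lambda^2x)\cdots.$$

Fix a row vector $h=(h_0,h_1)>0$ with irrational ratio, and put $\eta=(\eta_0,\eta_1)=hN$. The height $hz$ increases along every path. So the vertices of $Z(\lambda',x')$ strictly between $0$ and $Nz_a$ are the points $Ny$ with
$$0<\eta y<\eta z_a,\qquad r'+[y,\ell]\ge0>s'+[y,\ell]. \tag{4}$$
The two linear forms in (4) are, in some order,
$$F_y=r+[y+P,\ell]\qquad\text{and}\qquad G_y=s+[y+Q,\ell].$$
The path $Z(\lambda,0)$ has the consecutive vertices $-z_3,\,0,\,z_1$, whose $\eta$-heights are $-\eta_1,\,0,\,\eta_0$. We also note that
$$\ell'=(h_1,-h_0)\quad\Longrightarrow\quad \ell=(\eta_1,-\eta_0)\ \text{ and }\ [P,\ell]=-\eta P. \tag{5}$$

Finally, $\mathcal R(E)$ acts by $(\ell_0,\ell_1,r,s)\mapsto(\ell_1,\ell_0,-s,-r)$. It maps $C_1,C_2,C_3$ to $C_1,-C_2,-C_3$. Conjugation by $\mathcal R(E)$ therefore preserves both $\mathcal E_3$ and $\mathcal R(\mathcal M_3)$, and it interchanges the roles of $r,P,F_y$ and $s,Q,G_y$. So it suffices to argue for $r$, $P$ and $F_y$.

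**Inclusion $\mathcal E_3\subset\mathcal R(\mathcal M_3)$.** Let $R\in\mathcal E_3$. The point with $\ell'=(h_1,-h_0)$ and $r'=s'=0$ lies in $C_2$. By (5), its preimage has $r=\eta P$. This preimage lies in $C_2$, so
$$-\eta_1\le-\eta P\le\eta_0. \tag{6}$$

Let $0<\eta y<\eta z_a$. We claim that $F_y$ has no zero on the convex set
$$O_a=\{(\lambda,x):\lambda>0,\ \beta_{a-1}<x<\beta_a\}.$$
Suppose that it vanishes at $(\lambda,x)\in O_a$. Then $m=-y-P$ satisfies $[m,\ell]=x$. So $m$ and $m+z_a$ are consecutive vertices of $Z(\lambda,0)$, and
$$\eta m<-\eta P<\eta(m+z_a).$$
Since $x$ is neither $\beta_2$ nor $0$, the vertex $m$ is neither $-z_3$ nor $0$. This contradicts (6) and proves the claim.

By symmetry, $G_y$ has no zero on $O_a$ either. Hence the set of solutions $y$ of (4) is the same at all points of $O_a$, and $B$ is a constant word $\varphi(a)$ on $O_a$. The morphism $\varphi$ so defined maps the coding of $x$ to the coding of $x'$. This holds first for orbits avoiding the endpoints, and then for all codings by one-sided limits.

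Since $R$ preserves regularity, $\varphi\in\mathcal I_\pi$. The matrices $R$ and $\mathcal R(\varphi)$ send a dense subset of $C_1$ to positively proportional vectors. Both are unimodular, so they are equal.

**Inclusion $\mathcal R(\mathcal M_3)\subset\mathcal E_3$.** Let $R=\mathcal R(\varphi)$. By Lemma 9, only the condition on $C_2$ has to be checked. Take $\lambda$ with rationally independent coordinates. The steps of $\varphi(a)$ add up to $Nz_a$, so $B(\lambda,x)=\varphi(a)$ for all $x\in I_a$.

Choose consecutive vertices $m$ and $m+z_a$ of $Z(\lambda,0)$ with $\eta m\le-\eta P<\eta(m+z_a)$. Put $y=-P-m$ and $x=[m,\ell]\in I_a$. Then $F_y(\lambda,x)=0$, which means that $x'+[y,\ell]$ equals $0$ or $|\lambda'|$.

- If $y=0$, then $x'=0$. Hence $x=0$ and $m=0$.
- If $y\ne0$, then $0<\eta y<\eta z_a$. Suppose that $x$ is interior to $I_a$. Then (4) holds for nearby points on exactly one side of $x$, although $B$ is constant on $I_a$. So $x$ is the left endpoint of $I_a$, and rational independence leaves only $m=-z_3$ and $m=0$.

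In both cases,
$$-\eta_1<-\eta P<\eta_0. \tag{7}$$

Now take $x=0$. The path $Z(\lambda',x')$ passes through $-Nz_3$ and $Nz_1$, whose heights are $-\eta_1$ and $\eta_0$. By (7), the height of the lattice point $n=-NP$ lies strictly between these two numbers.

*Type I.* Here $x'+[n,\ell']=0$, so $n-z_3,\ n,\ n+z_1$ are consecutive vertices. Thus $-\eta_1\le-\eta P-h_1$ and $-\eta P+h_0\le\eta_0$. In other words,
$$\eta P+[-h_0,h_1]\subset[-\eta_0,\eta_1].$$

*Type II.* Here $x'+[n,\ell']=|\lambda'|$. The point $n-z_1$ has the value $\lambda'_1$, so $n-z_1$ and $n+z_3$ are consecutive vertices. In the same way we obtain
$$\eta P+[-h_1,h_0]\subset[-\eta_0,\eta_1].$$

Consider a point of $C_2$ with $\ell'=(h_1,-h_0)$. It has $r'\in[-h_0,h_1]$ and $s'\in[-h_1,h_0]$. By (5), its preimage has $\ell=(\eta_1,-\eta_0)$, with $r=r'+\eta P$ in type I and $r=s'+\eta P$ in type II. In both cases $\ell_1\le r\le\ell_0$. The inequalities for $s$ follow by symmetry. As $h$ varies, such points are dense in $C_2$. Hence $R^{-1}C_2\subset C_2$. ∎

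**Example 11.** The morphism $1\mapsto2,\ 2\mapsto313,\ 3\mapsto3$ lies outside the submonoid studied in [10]. It has $\gamma=(0,1,0)$, and its matrix is of type II with determinant $-1$. So, unlike for $d=2$, the group $GL$ cannot be replaced by $SL$ in the definition of $\mathcal E_3$.

## 6. Episturmian morphisms

The monoid $\mathrm{Epi}_d$ of episturmian morphisms [12] is generated by the permutations of $\mathcal A$ and the morphisms $L_a$ and $\widetilde L_a$. Both fix the letter $a$, and
$$L_a(b)=ab,\qquad\widetilde L_a(b)=ba\qquad\text{for }b\ne a.$$
Their common incidence matrix $N_a$ replaces the coordinate $x_a$ by $|x|$. For $u=u_1\cdots u_n$ we put $N_u=N_{u_1}\cdots N_{u_n}$. The cones
$$\Delta_a=N_a\mathbb R^d_{\ge0}=\Bigl\{x\ge0:\ x_a\ge\sum_{b\ne a}x_b\Bigr\}$$
satisfy $\Delta_a\cap\Delta_b=\mathbb R_{\ge0}(e_a+e_b)$ for $a\ne b$.

The palindromization map fixes the empty word and satisfies $\mathrm{Pal}(au)=L_a(\mathrm{Pal}(u))\,a$. Put $p=-\frac1{d-1}(1,\dots,1)^\top$, so that $N_ap+e_a=p$. By induction, $\mathrm{Pal}(u)$ is a prefix of $\mathrm{Pal}(uu')$, and
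$$\Psi(\mathrm{Pal}(u))=p-N_up. \tag{8}$$

### 6.1. The representation

For a letter $a$ and a permutation $\tau$ with matrix $\Pi$ we set
$$\mathcal S(L_a)=\begin{pmatrix}N_a&0\\0&1\end{pmatrix},\qquad
\mathcal S(\widetilde L_a)=\begin{pmatrix}N_a&e_a\\0&1\end{pmatrix},\qquad
\mathcal S(\tau)=\begin{pmatrix}\Pi&0\\0&1\end{pmatrix}.$$
The next proposition is a matrix form of Richomme's description of conjugate episturmian morphisms [19]. See also [6], and [16] for the cocycle property of $\mathrm{Pal}$.

**Proposition 12.** *The assignment $\mathcal S$ extends to a faithful representation of $\mathrm{Epi}_d$. Its image consists of the matrices*
$$\begin{pmatrix}N_u\Pi&\Psi(w)\\0&1\end{pmatrix}, \tag{9}$$
*where $u\in\mathcal A^*$, $\Pi$ is a permutation matrix, and $w$ is a prefix of $\mathrm{Pal}(u)$.*

*Proof.* Permutations can be moved to the right by the same rules for morphisms and for matrices. So consider a product $\varphi=\psi_1\cdots\psi_n\tau$ with $\psi_i\in\{L_{u_i},\widetilde L_{u_i}\}$, and put $\sigma=L_{u_1}\cdots L_{u_n}\tau$.

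Start with the empty word $w$ and read the product from the right. Replace $w$ by $L_a(w)$ at a factor $L_a$, and by $L_a(w)a$ at a factor $\widetilde L_a$. Since $L_a(x)a=a\widetilde L_a(x)$ for every word $x$, induction gives three facts:

- $\sigma(x)w=w\varphi(x)$ for all words $x$;
- the product of the corresponding matrices is (9);
- the words $w$ obtained for a given $u$ are exactly the prefixes of $\mathrm{Pal}(u)$.

The matrix $M_\varphi=N_u\Pi$ determines $u$ and $\Pi$. Indeed, if $u$ is non-empty, then $u_1$ is the only letter $a$ such that all columns lie in $\Delta_a$. If $u$ is empty, there is no such letter.

Next, $\sigma$ is an automorphism of the free group on $\mathcal A$, which has trivial centre. So $\varphi$ determines $w$, and $\mathcal S$ is well defined. Conversely, (9) determines $\sigma$ and the length of $w$, hence $w$ and $\varphi$. ∎

### 6.2. Two cones

Let $\mathcal G$ be a finite set of non-negative invertible matrices. Its *limit cone* consists of the vectors $x\ge0$ for which some sequence $g_1,g_2,\ldots\in\mathcal G$ satisfies $g_n^{-1}\cdots g_1^{-1}x\ge0$ for all $n$. This cone is closed by König's lemma, and it is preserved by $\mathcal G$.

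Let $\Gamma$ be the limit cone of the matrices $N_a$. For $d=3$ it is the cone over the Rauzy gasket [4]. It is invariant under permutations and contains the non-negative quadrant of every coordinate plane. Moreover,
$$\Gamma\subset\bigcup_a\Delta_a\qquad\text{and}\qquad\Gamma\cap\Delta_a=N_a\Gamma.$$

Let $K\subset\mathbb R^{d+1}$ be the limit cone of the matrices $\mathcal S(L_a)$ and $\mathcal S(\widetilde L_a)$. We write its points as $(x,t)$. The section $t=0$ is $\Gamma$. On the section $t=1$, each $\mathcal S(\widetilde L_a)^{-1}$ lowers $|x|$ by at least $1$, and $\mathcal S(L_a)^{-1}$ does not raise it. So only finitely many factors $\mathcal S(\widetilde L_a)$ can occur, and this section is
$$\bigcup\bigl\{\Psi(w)+N_u\Gamma:\ u\in\mathcal A^*,\ w\text{ a prefix of }\mathrm{Pal}(u)\bigr\}. \tag{10}$$
The second cone is the simplicial cone $C=\{(x,t):t\ge0,\ x\le tp\}$.

**Lemma 13.** *Let $x,y$ be linearly independent, and let the segment joining them lie in $\Gamma$.*

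1. *Either $x$ and $y$ lie in a common $\Delta_a$, or they lie in a common coordinate plane.*
2. *If their span contains a non-zero integer vector, then it is a rational plane.*

*Proof.* (1) If the segment lies in no single $\Delta_a$, then by connectedness one of its interior points lies in some $\Delta_a\cap\Delta_b$ with $a\ne b$. All coordinates other than the $a$-th and the $b$-th vanish at this point, hence on the whole segment.

(2) Apply $N_a^{-1}$ to the segment as long as it lies in some $\Delta_a$. If the process stops, the plane is rational by (1). Otherwise we obtain non-increasing sequences of non-negative vectors $x_n$ and $y_n$, which converge.

If only one letter $a$ is used from some step on, then $x_n$ and $y_n$ are multiples of $e_a$, contrary to independence. So two letters $a\ne b$ are used infinitely often. The limits are fixed by $N_a$ and $N_b$, hence they are zero. The images of the non-zero integer vector then also tend to zero, which is impossible. ∎

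**Lemma 14.** *Let $d\ge3$. If $M\in GL_d(\mathbb Z)$ preserves $\Gamma$, then $M=N_u\Pi$ for some word $u$ and some permutation matrix $\Pi$.*

*Proof.* The segments joining the columns $m_i$ of $M$ lie in $\Gamma$. Each set $A_i=\{a:m_i\in\Delta_a\}$ has one or two elements. If a letter $a$ belongs to all $A_i$, then $N_a^{-1}M$ preserves $\Gamma$ and has a smaller sum of entries. By induction, it remains to show that $M$ is a permutation matrix when there is no such letter.

Suppose that the $A_i$ intersect pairwise. Then three of them have the form $\{a,b\},\{b,c\},\{a,c\}$. The columns of $M$ are primitive vectors, so three of them are $e_a+e_b$, $e_b+e_c$ and $e_a+e_c$. They are dependent modulo $2$, a contradiction.

Hence $A_i\cap A_j=\emptyset$ for some $i,j$. By Lemma 13(1), $m_i$ and $m_j$ span a coordinate plane $\langle e_a,e_b\rangle$, with $A_i=\{a\}$ and $A_j=\{b\}$. Any other column $m_k$ lies outside this plane, so $A_k$ misses $a$ or $b$, say $a$.

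By Lemma 13(1), $m_i$ and $m_k$ span a second coordinate plane. So $m_i$ is a multiple of $e_a$, the plane is $\langle e_a,e_c\rangle$ with $c\ne b$, and $A_k=\{c\}$. Applying the lemma to $m_j$ and $m_k$ shows that they are multiples of $e_b$ and $e_c$. Thus every column lies on a coordinate axis, and $M$ is a permutation matrix. ∎

**Theorem 15.** *For $d\ge3$,*
$$\mathcal S(\mathrm{Epi}_d)=\{R\in GL_{d+1}(\mathbb Z):\ RK\subset K,\ \ RC\subset C\}.$$

*Proof.* The generators preserve both cones. Conversely, let $R$ preserve them. Both cones lie in the half-space $t\ge0$, with $(e_a,0),(0,1)\in K$ and $(-e_a,0)\in C$. Hence
$$R=\begin{pmatrix}M&v\\0&1\end{pmatrix}.$$
The matrix $M$ preserves $\Gamma$, so $M=N_u\Pi$ by Lemma 14. From $R(p,1)\in C$ and (8) we get
$$v\le\Psi(\mathrm{Pal}(u)). \tag{11}$$

Let $\xi$ be the real root of $\xi^3=\xi^2+\xi+1$, and put $f=(\xi^2,\xi,1,0,\dots,0)^\top$. The vector $N_1^{-1}f$ is a permutation of $f/\xi$, so $f\in\Gamma$. Also, $f$ lies in no rational plane.

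The half-line $v+\mathbb R_{\ge0}Mf$ lies in the countable union (10) of closed sets. By Baire's theorem, a segment of it lies in one set $\Psi(w)+N_{u'}\Gamma$. If $v\ne\Psi(w)$, then Lemma 13(2) shows that $v-\Psi(w)$ and $Mf$ span a rational plane, which is impossible. Therefore $v=\Psi(w)$ and $Mf\in N_u\Gamma\cap N_{u'}\Gamma$.

The intersections $\Delta_a\cap\Delta_b$ are rational half-lines, so one of the words $u,u'$ is a prefix of the other. The same then holds for $\mathrm{Pal}(u)$ and $\mathrm{Pal}(u')$. By (11), $w$ is a prefix of $\mathrm{Pal}(u)$, so $R$ has the form (9). ∎

### 6.3. The order is optimal

**Theorem 16.** *For $d\ge2$, the monoid $\mathrm{Epi}_d$ has no faithful representation by invertible complex matrices of order at most $d$.*

*Proof.* Suppose that there is one. After adding trivial summands, it acts on $V=\mathbb C^d$. We denote morphisms and their matrices by the same symbols. Using $\mathcal S$, one checks that
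$$L_a\widetilde L_a=\widetilde L_aL_a,\qquad L_aL_b\widetilde L_a=\widetilde L_a\widetilde L_bL_a\quad(a\ne b).$$
These relations are symmetric in $L$ and $\widetilde L$. The matrices $x_a=L_a\widetilde L_a^{-1}$ have infinite order, because $L_a^n\ne\widetilde L_a^n$ for $n\geq1$. For $a\ne b$ they satisfy
$$x_aL_a=L_ax_a,\qquad x_aL_bx_a^{-1}=\widetilde L_b,\qquad L_bx_aL_b^{-1}=x_bx_a. \tag{12}$$

*i) On a space of dimension at most $2$, the relations for the letters $1,2$ force $x_1$ to have finite order.* In dimension $1$, (12) gives $x_1=1$.

In dimension $2$, the matrix $x_1$ is conjugate to $x_2^{\pm1}x_1$, and $x_2$ is conjugate to $x_1x_2$. So all these matrices have determinant $1$ and the same trace $t$. The identity
$$\operatorname{tr}(x_2x_1)+\operatorname{tr}(x_2^{-1}x_1)=\operatorname{tr}x_2\cdot\operatorname{tr}x_1$$
gives $2t=t^2$. If $t=0$, then $x_1^4=I$. If $t=2$ and $x_1\neq I$, we may assume $x_1=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The traces then show that $x_2$ is upper unitriangular. So $x_2$ commutes with $L_1$, and (12) gives $x_1=I$, a contradiction.

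*ii) Reduction to permutation matrices.* The subgroup $S_{d-2}$ of permutations fixing $1$ and $2$ commutes with $L_1,\widetilde L_1,L_2,\widetilde L_2$. By i), some irreducible $S_{d-2}$-module has multiplicity at least $3$ in $V$. In particular, $d\ge3$.

A faithful $S_d$-module has an irreducible constituent of dimension at least $d-1$ [17]. By the branching rule [11], the multiplicities of $S_{d-2}$-modules in an irreducible $S_d$-module are at most $2$. Hence $V$ is the sum of a one-dimensional module and an irreducible module whose restriction contains the restriction of the former twice.

Multiplying the permutations by their signs does not affect our argument. So we may assume that the one-dimensional summand is trivial. The branching rule then identifies the other summand with the standard module. Thus $S_d$ acts on $V$ by permutation matrices.

Let $U_a$ be the span of $e_a$ and $(1,\dots,1)^\top$. By Schur's lemma, $L_a$, $\widetilde L_a$, $x_a$ and their transposes preserve $U_a$ and are scalar on $U_a^\perp$. Let $\nu$ be the scalar of $L_1$.

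*iii) The matrix $L_1-\nu I$ has rank at most $1$.* Put $\alpha=e_2-e_3\in U_1^\perp$. The transposition of $2$ and $3$ is $\tau=I-\alpha\alpha^\top$. Put
$$\tau'=x_2^{-1}\tau x_2=I-\alpha'\alpha''^\top,\qquad\text{where }\alpha'=x_2^{-1}\alpha,\quad\alpha''=x_2^\top\alpha.$$
By (12), the product $\tau'\tau=x_2^{-1}x_3$ commutes with $L_1$ and is conjugate to $x_3$. So $L_1$ commutes with $\tau$ and $\tau'$, and these two involutions do not commute with each other.

It follows that $\alpha'$ and $\alpha''$ are eigenvectors of $L_1$ and $L_1^\top$ with a common eigenvalue. Since $\alpha^\top\alpha'\ne0$ or $\alpha^\top\alpha''\ne0$, this eigenvalue is $\nu$. Both vectors lie in $\mathbb C\alpha+U_2$, and this space meets $U_1^\perp$ in $\mathbb C\alpha$. As $\tau'\ne\tau$, one of them lies outside $U_1^\perp$. This proves iii).

The same holds for $\widetilde L_1$, and with the same scalar, because $\widetilde L_1$ is conjugate to $L_1$ and $d\ge3$. After dividing by $\nu$ we can write
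$$L_a=I+u_av_a^\top,\qquad\widetilde L_a=I+\tilde u_a\tilde v_a^\top.$$
Here the four vectors are non-zero, lie in $U_a$, and depend equivariantly on $a$. By (12) we can normalize them so that
$$x_bu_a=\tilde u_a,\qquad v_a^\top x_b^{-1}=\tilde v_a^\top\qquad(a\ne b). \tag{13}$$

*iv) Suppose that $\tilde u_a$ is proportional to $u_a$.* The case of proportional $v_a,\tilde v_a$ is the same after transposition. The matrix $X_a=x_a-I$ has image $\mathbb Cu_a$. Since $\det x_a=1$, it is nilpotent. By (13), $u_a$ is an eigenvector of every $x_b$, so $X_bX_a=0$ for all $a,b$. Now (12) reads
$$L_bX_aL_b^{-1}=X_a+X_b\quad(a\ne b),\qquad L_bX_bL_b^{-1}=X_b.$$
A relation $\sum_ac_aX_a=0$ therefore implies $\sum_{a\ne b}c_a=0$ for all $b$, so all $c_a$ vanish. Thus the $X_a$ are linearly independent.

On the other hand, the $X_a$ and their pairwise sums have rank $1$. So the $X_a$ have a common image or a common kernel. Traceless matrices of rank $1$ with a given image, or a given kernel, span a space of dimension $d-1$. This is a contradiction.

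*v) Suppose that neither pair is proportional.* Since $L_1$ and $\widetilde L_1$ commute, $v_1^\top\tilde u_1=\tilde v_1^\top u_1=0$. The vectors $u_1,\tilde u_1$ span $U_1$, so $q=v_1^\top u_1=\tilde v_1^\top\tilde u_1$ is non-zero. With $t=1+q$ we have
$$x_1u_1=tu_1,\qquad x_1\tilde u_1=t^{-1}\tilde u_1,\qquad v_1^\top x_1=tv_1^\top,$$
and $x_1$ is the identity on $U_1^\perp$.

As $u_2-u_3\in U_1^\perp$, (13) shows that $\tilde u_a-u_a$ does not depend on $a$. Hence $(x_1-I)u_2=\tilde u_1-u_1$. Multiplying by $v_1^\top$ gives $v_1^\top u_2=-1$.

In the same way, $v_2^\top(x_1^{-1}-I)=\tilde v_1^\top-v_1^\top$. Multiplying by $u_1$ gives $v_2^\top u_1=t$. By equivariance $v_1^\top u_2=v_2^\top u_1$, so $t=-1$ and $x_1^2=I$. This contradiction completes the proof. ∎

## 7. The failure of convex cones on larger alphabets

A subset of a real vector space is *semi-algebraic* if it is defined by a finite Boolean combination of polynomial inequalities. Finitely many conditions of the form $R^{\pm1}C\subset C$, with semi-algebraic cones $C$, define a semi-algebraic set of matrices.

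**Theorem 17.** *Let $\mathcal H$ be either $\mathcal R(\mathcal M_d)$ with $d\ge4$, or $\mathcal S(\mathrm{Epi}_d)$ with $d\ge3$.*

1. *There is a matrix $G\in SL_{d+1}(\mathbb Z)\setminus\mathcal H$ with the following property. The matrix $G$ preserves every convex cone preserved by $\mathcal H$, and $G^{-1}$ preserves every convex cone preserved by all inverses of elements of $\mathcal H$.*
2. *There is no semi-algebraic set $\Sigma$ with $\mathcal H=\Sigma\cap GL_{d+1}(\mathbb Z)$.*

*In particular, $\mathcal R(\mathcal M_d)=\mathcal E_d$ if and only if $d\le3$.*

*Proof.* All matrices in this proof have the form $\operatorname{diag}(M,1)$, and we write only $M$. In both cases $N_1\in\mathcal H$. For interval exchanges, it comes from the closed Rauzy path in which $1$ beats $d,d-1,\dots,2$. Write $N_1=I+U$, so that $U^2=0$ and $Ue_1=0$. We choose a second matrix $W\in\mathcal H$.

*Episturmian case.* Put $W=N_2^2N_3^2$. Then $We_1=(1,6,2,0,\dots,0)^\top$.

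*Interval exchange case.* Take the following closed Rauzy path:

- $d$ beats $1$;
- $2$ beats $d,d-1,\dots,3$, and this cycle is run twice;
- $d$ beats $2$;
- $3$ beats $d,d-1,\dots,4$, and this cycle is run four times;
- $d$ beats $3,\dots,d-1$, and then $1,\dots,d-1$.

Its matrix is $W=V_2^2V_3^4N_d^2$, where $V_j=I+e_je_j^\top\Omega$. Here $We_1=(1,10,4,0,\dots,0,2)^\top$.

In both cases $\det W=1$ and $W\equiv I\pmod2$. Moreover $UWU=kU$, with $k=8$ in the first case and $k=16$ in the second. Put
$$G(x)=(I+xU)\,W\,(I+xU)=W+x(UW+WU)+kx^2U.$$
For every integer $n\ge0$ we have $G(n)=N_1^nWN_1^n\in\mathcal H$. The matrix $G(n+\frac12)$ has integer entries and determinant $1$. We show that it is not in $\mathcal H$.

In the episturmian case, its first column is $(5+8n,6,2,0,\dots,0)^\top$. Applying $N_1^{-1}$ to this column $n$ times gives $(5,6,2,0,\dots,0)^\top$, which lies in no $\Delta_a$. So the column is not in $\Gamma$, whereas the columns of every $N_u\Pi$ are.

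In the interval exchange case, the first column is $(9+16n,10,4,0,\dots,0,2)^\top$. The exchange with these lengths translates the first, second and last intervals by $16$, $-3-16n$ and $-23-16n$. The orbit of $0$ is
$$0,\dots,16n+16,\quad13,\dots,16n+13,\quad10,\dots,16n+10,\quad7,\dots,16n+23,\quad0,$$
where each run increases in steps of $16$. This orbit misses $1$, so Corollary 6 excludes the matrix.

Now $G=G(\frac12)$ satisfies
$$G=\tfrac14(I+N_1)W(I+N_1),\qquad G^{-1}=\tfrac14(I+N_1^{-1})W^{-1}(I+N_1^{-1}).$$
So $G$ is an average of four elements of $\mathcal H$, and $G^{-1}$ is an average of four inverses of elements of $\mathcal H$. This proves (1).

If $\Sigma$ existed, then $\{x\in\mathbb R:G(x)\in\Sigma\}$ would be a semi-algebraic set containing every $n\ge0$ and no $n+\frac12$. But a semi-algebraic subset of $\mathbb R$ has finitely many components. This proves (2). The last assertion follows from (2), Theorem 10 and [14]. ∎

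## 8. Comments

The authors of [14] also asked how the last row of $\mathcal R(\varphi)$ changes along a chain of conjugate Sturmian morphisms. Identity (2) gives the answer. Let $\sigma=L_{u_1}\cdots L_{u_n}$ have incidence matrix $M$, and let $\sigma(x)w=w\varphi(x)$ for a prefix $w$ of $\mathrm{Pal}(u)$. Then $\varphi(y)=S^{|w|}\sigma(y)$, and the future of $\sigma(y)$ begins with $w$. Hence
$$\gamma_\varphi=\gamma_\sigma+\Psi(w)^\top\Omega M.$$
So one reads $\mathrm{Pal}(u)$ letter by letter. Each letter $1$ adds the second row of $M$, and each letter $2$ subtracts the first row.

Three questions remain open.

- For symmetric exchanges of $d\ge4$ intervals, Theorem 17 excludes convex and semi-algebraic descriptions of the image. We have no counterpart of Theorem 15 in this case. Is there a natural non-convex cone that describes the image?
- Theorem 17 concerns the representations $\mathcal R$ and $\mathcal S$. Does its second assertion hold for every faithful representation of these monoids by integer matrices?
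- Is $d+1$ also the least order of a faithful representation of $\mathcal I_\pi$ by invertible matrices? Theorem 16 shows this only for $d=2$.
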